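\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}

\begin{document}

\title[Short Proofs of Comparison and Compactness]
{Short Proofs of Comparison and Compactness for Manifolds with Ricci
Curvature and Mean Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Perales on manifolds with
nonnegative Ricci curvature and smooth boundary. For the Laplacian
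comparison theorem in the barrier sense, the barrier is the travel time from
the boundary along an explicit unit vector field. Its Laplacian solves a
linear equation, so cut points and focal points need no special treatment.
The sharp volume and area estimates follow. The volume bound behind the
intrinsic flat compactness theorem is also proven independently, by the
maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gromov \cite{Gromov}, closed manifolds of fixed dimension
with nonnegative Ricci curvature and bounded diameter form a
Gromov--Hausdorff precompact family. The versions for manifolds with boundary
due to Kodani \cite{Kodani} and Wong \cite{Wong} restrict the second
fundamental form. Perales \cite{Perales} showed that bounds on the area and
the mean curvature of the boundary suffice if one uses the Sormani--Wenger
Intrinsic Flat (SWIF) distance \cite{SW}. She proves a global Laplacian
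comparison theorem, estimates volumes, and then applies Wenger's compactness
theorem \cite{Wenger}.

We give simpler proofs of her comparison and compactness theorems,
Theorems \ref{thm-lap} and \ref{thm-cpt} below. Each rests on one application
of Bochner's formula.

Throughout, $M$ is a connected Riemannian manifold of dimension $n\ge2$ with
smooth nonempty boundary, complete as a metric space. We write $\nu$ for the
inward unit normal and set
\[
H_{\partial M}=\operatorname{div}_{\partial M}\nu,\qquad
r=d(\,\cdot\,,\partial M),\qquad M^\delta=\{r>\delta\}.
\]
Thus a Euclidean ball of radius $R$ has $H_{\partial M}=-(n-1)/R$. An
\emph{upper barrier} for $r$ at $p$ is a smooth function $u\ge r$, defined
near $p$, with $u(p)=r(p)$. Following Calabi \cite{Calabi},
$\Delta r(p)\le c$ \emph{in the barrier sense} if for each $c'>c$ there is
an upper barrier at $p$ with $\Delta u\le c'$ near $p$. We allow $c=-\infty$.

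\begin{thm}\label{thm-lap}
Suppose $\ric\ge0$. Let $p\in M$ and let $q\in\partial M$ be any point with
$d(p,q)=r(p)$. Then $H_{\partial M}(q)r(p)+n-1\ge0$, and
\begin{equation}\label{eq-lap}
\Delta r(p)\le\frac{(n-1)H_{\partial M}(q)}{H_{\partial M}(q)r(p)+n-1}
\end{equation}
in the barrier sense, the right side being $-\infty$ if the denominator is
zero. If the denominator is positive, there is a single upper barrier $u$
for which $\Delta u(p)$ is at most the right side.
\end{thm}

This contains \cite[Theorem 1.1]{Perales}. For related comparison theorems
see Kasue \cite{Kasue82} and Sakurai \cite{Sakurai}. The sign of the
denominator is the inradius estimate of Kasue \cite{Kasue83}, Li \cite{Li}
and Li--Nguyen \cite{LN}, which we reprove along the way.

The usual proof integrates a Riccati inequality where $r$ is smooth. At a cut
point one then perturbs the boundary, shows that the point is neither a cut
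point nor a focal point of the new hypersurface, and passes to a limit. This
is the method of \cite{Perales}, of Choe--Fraser \cite[Lemma 2.2]{CF} and of
Gama--de Lira--Mari--de Medeiros \cite[Section 2]{GLMM}. The shortest earlier
argument we know, and the closest to ours, appears in Chow--Zhu
\cite[Appendix B]{CZ}. It obtains barriers from the energies of variations
of a minimizing geodesic and traces the second variation formula.

We also use curves that need not be geodesics, but we take them to be the
flow lines of one unit vector field $X$. The travel time $u$ from
$\partial M$ is then automatically smooth and at least $r$. The equation
$Xu=1$ makes the Hessian square in Bochner's formula cancel, leaving a linear
equation for $\Delta u$. No Jacobi fields, second variation formula, cut
locus or perturbed hypersurface are needed.

Theorem \ref{thm-lap} yields the sharp estimates
\cite[Theorems 1.2 and 1.3]{Perales}, which go back to Heintze--Karcher
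\cite{HK}. Put $A_{n,H}(t)=\max\{0,1+Ht/(n-1)\}^{n-1}$, and read
$0\cdot\infty$ as $0$.

\begin{thm}\label{thm-vol}
Suppose $\ric\ge0$ and $H_{\partial M}\le H$. For all $\delta\ge0$ and
$\delta_1\ge\delta_2\ge0$,
\begin{align*}
\mathcal H^{n-1}(\partial M^\delta)&\le\vol(\partial M)A_{n,H}(\delta),\\
\vol(M^{\delta_2}\setminus M^{\delta_1})
&\le\vol(\partial M)\int_{\delta_2}^{\delta_1}A_{n,H}(t)\,dt.
\end{align*}
In particular $\vol(M)\le\vol(\partial M)\int_0^DA_{n,H}(t)\,dt$ if
$\diam(M)\le D$.
\end{thm}

In Section \ref{sec-conv} we prove the convergence theorems
\cite[Theorems 1.4--1.6]{Perales}. Oriented manifolds and their subsets
$M^\delta$ are regarded as integral current spaces, with the restricted
distance and the current given by integration.

\begin{thm}\label{thm-cpt}
Let $M_j$ be oriented $n$-manifolds as above with
\[
\ric\ge0,\qquad \vol(\partial M_j)\le A,\qquad H_{\partial M_j}\le H.
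\]
Suppose that either {\rm(a)} $\diam(M_j)\le D$ for all $j$, or {\rm(b)} $H<0$
and $\diam(\partial M_j)\le D'$ for all $j$. Then a subsequence converges in
the SWIF sense to an $n$-dimensional integral current space.
\end{thm}

\begin{thm}\label{thm-inner}
In the setting of Theorem \ref{thm-cpt}, let $M_j\Fto W$ and $\delta_i\to0$.
If along some subsequence $M_{j_k}^{\delta_i}\Fto W_i$ for every $i$, then
$W_i\Fto W$.
\end{thm}

As in \cite{Perales}, we quote Wenger's theorem, which involves no curvature.
The geometric task is to bound the volume. We do this directly in Lemma
\ref{lem-collar}, so case (a) of Theorem \ref{thm-cpt} needs neither
Theorem \ref{thm-lap} nor Theorem \ref{thm-vol}. That lemma applies the
gradient estimate method of Yau \cite{Yau} and Li--Yau \cite{LY} to
Varadhan's approximation of the distance function \cite{Varadhan}.

\section{Volume, Area and Diameter Bounds}\label{sec-bounds}

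In this section we construct the barrier and prove Theorems \ref{thm-lap}
and \ref{thm-vol}. We use Bochner's formula
\begin{equation}\label{eq-bochner}
\tfrac12\Delta|\nabla w|^2
=|\nabla^2w|^2+\inner{\nabla w,\nabla\Delta w}+\ric(\nabla w,\nabla w).
\end{equation}
If $w$ vanishes on $\partial M$, then $\nabla w=(\partial_\nu w)\nu$ there,
and so
\begin{equation}\label{eq-bdry}
\Delta w=\nabla^2w(\nu,\nu)+H_{\partial M}\,\partial_\nu w
\qquad\text{on }\partial M.
\end{equation}

A \emph{segment} is a unit speed geodesic $\gamma:[0,\ell]\to M$ with
$r(\gamma(t))=t$ for all $t$. Closed bounded subsets of $M$ are compact, so
every $p$ has a nearest boundary point, and every such point $q$ is joined to
$p$ by a shortest path. This path meets $\partial M$ only at $q$, so it is a
segment, and $\gamma'(0)=\nu(q)$ by first variation. The function $r$ is
$1$-Lipschitz, and it is smooth near $\partial M$.

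\subsection{Laplacian Comparison}

The first lemma is the triangle inequality.

\begin{lem}\label{lem-lower}
Let $\gamma:[0,\ell]\to M$ be a segment, $0<t<\ell$ and $x=\gamma(t)$. There
is a smooth function $v\le r$ near $x$ with $v(x)=r(x)$ and
$\nabla v(x)=\gamma'(t)$. Hence every upper barrier $u$ at $x$ has
$\nabla u(x)=\gamma'(t)$ and $\Delta u(x)\ge\Delta v(x)$.
\end{lem}

\begin{proof}
Take $v=t+\eta-d(\,\cdot\,,\gamma(t+\eta))$ with $\eta>0$ small. The
difference $u-v$ has a local minimum at $x$.
\end{proof}

\begin{lem}\label{lem-barrier}
Let $\gamma$ be a segment of length $\ell>0$ from $q$ to $p$, and let
$k>-1/\ell$. There is an upper barrier $u$ for $r$ at $p$ with
\begin{equation}\label{eq-exact}
(1+k\ell)^2\Delta u(p)
=H_{\partial M}(q)+(n-1)k^2\ell-\int_0^\ell(1+kt)^2\ric(\gamma',\gamma')\,dt.
\end{equation}
\end{lem}

\begin{proof}
Extend $M$ a little across the boundary near $q$, and take Fermi coordinates
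$(t,y_1,\dots,y_{n-1})$ along $\gamma$. Put $a(t)=k/(1+kt)$, and let $X$ be
the unit vector field in the direction of
\[
\partial_t+a(t)\textstyle\sum_i y_i\partial_i .
\]
The coordinate fields have vanishing covariant derivative on $\gamma$, and
normalizing does not change the first derivatives there. So along $\gamma$
we have $X=\gamma'$ and $\nabla X=aP$, where $P$ is the orthogonal projection
onto $(\gamma')^\perp$.

The arc $\gamma$ is a flow line of $X$, and $X$ is transverse to $\partial M$
at $q$. Therefore the flow lines that start on $\partial M$ near $q$ smoothly
foliate a neighborhood of $\gamma$ in $M$. Let $u$ be arclength along them,
measured from $\partial M$. Then $u$ is smooth, and
\[
Xu=1,\qquad u|_{\partial M}=0,\qquad u\ge r,\qquad u(\gamma(t))=t.
\]
Thus $u$ is an upper barrier at every point of $\gamma$, and
$\nabla^2u(\gamma',\gamma')=0$. By Lemma \ref{lem-lower} and continuity,
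$\nabla u=X$ on $\gamma$. By \eqref{eq-bdry},
$\Delta u(q)=H_{\partial M}(q)$.

Since $Xu=1=|X|$, we have $|\nabla u|^2=1+|\nabla u-X|^2$. Apply
$\frac12\Delta$ and restrict to $\gamma$, where $\nabla u-X$ vanishes. With
\eqref{eq-bochner} on the left, this gives
\[
|\nabla^2u|^2+(\Delta u)'+\ric(\gamma',\gamma')
=|\nabla^2u-aP|^2=|\nabla^2u|^2-2a\Delta u+(n-1)a^2 .
\]
Cancel $|\nabla^2u|^2$ and multiply by $(1+kt)^2$:
\[
\big((1+kt)^2\Delta u\big)'=(n-1)k^2-(1+kt)^2\ric(\gamma',\gamma').
\]
Integration over $[0,\ell]$ gives \eqref{eq-exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lap}]
If $p\in\partial M$, take $u=r$ and use \eqref{eq-bdry}. Otherwise put
$\ell=r(p)$ and $h=H_{\partial M}(q)/(n-1)$, and let $\gamma$ be the segment
from $q$ to $p$. For each $k>-1/\ell$, Lemma \ref{lem-barrier} gives an upper
barrier with
\[
\Delta u(p)\le(n-1)\frac{h+k^2\ell}{(1+k\ell)^2}.
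\]
If $1+h\ell>0$, take $k=h$. The bound is then $(n-1)h/(1+h\ell)$, which is
the right side of \eqref{eq-lap}. If $1+h\ell=0$, the bound equals
$\frac{n-1}{\ell}\cdot\frac{k\ell-1}{k\ell+1}$, which tends to $-\infty$ as
$k\downarrow-1/\ell$. In both cases \eqref{eq-lap} follows from the
continuity of $\Delta u$.

Finally, $1+h\ell<0$ is impossible. Otherwise $t=-1/h$ lies in $(0,\ell)$,
and the previous case gives upper barriers at $\gamma(t)$ with arbitrarily
negative Laplacian. This contradicts Lemma \ref{lem-lower}.
\end{proof}

\begin{rmrk}
Formula \eqref{eq-exact} agrees with the traced second variation for the
fields $(1+kt)E_i$, with $E_i$ parallel. The cancellation that makes the
equation linear is a geometric form of the quasilinearization of the Riccati
equation \cite{BK}.
\end{rmrk}

\subsection{Diameter Bounds}

Suppose $\ric\ge0$ and $H_{\partial M}\le H<0$. Theorem \ref{thm-lap} gives
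$r\le(n-1)/|H|$. Joining two points of $M$ to their nearest boundary points,
we get
\begin{equation}\label{eq-diam}
\diam(M)\le\diam(\partial M)+2(n-1)/|H|.
\end{equation}

\subsection{Volume and Area Estimates}

Here we follow the classical use of the normal exponential map \cite{HK}.
Since the Jacobian is only differentiated where it is positive, we need not
locate its zeros.

\begin{proof}[Proof of Theorem \ref{thm-vol}]
Let $E(q,t)=\exp_q(t\nu)$, defined until the geodesic returns to
$\partial M$, and let $S=\{(q,t):r(E(q,t))=t\}$. Then $E(S)=M$. Let $J\ge0$
be the Jacobian of $E$. We have $J(q,0)=1$, and by the Gauss lemma $J(q,t)$
is also the Jacobian of $E(\cdot,t)$ at $q$. Since
$\partial M^\delta\subset r^{-1}(\delta)$, both estimates follow from the
area formula once we show that
\begin{equation}\label{eq-J}
J(q,\ell)\le A_{n,H}(\ell)\qquad\text{for }(q,\ell)\in S,\ \ell>0.
\end{equation}

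Put $\gamma=E(q,\cdot)$ and $h=H_{\partial M}(q)/(n-1)$. Let $0<t<\ell$ with
$J(q,t)>0$, and let $x$ and $v$ be as in Lemma \ref{lem-lower}. Any segment
$\sigma$ ending at $x$ satisfies $v(\sigma(s))\le s$, with equality at $s=t$.
So $\inner{\gamma'(t),\sigma'(t)}\ge1$, and $\sigma=\gamma|_{[0,t]}$. Thus
$q$ is the only boundary point nearest to $x$. By compactness, points close
to $x$ have their nearest boundary points close to $q$. Hence, near $x$, the
function $r$ is the $t$-component of the local inverse of $E$. It is smooth
there, with $\nabla r=\partial_tE$, and Theorem \ref{thm-lap} gives
\[
\partial_t\log J(q,t)=\Delta r(x)\le\frac{(n-1)h}{1+ht},\qquad 1+ht>0.
\]
So the continuous function $J(q,t)/(1+ht)^{n-1}$ on $[0,\ell)$ starts at $1$
and has nonpositive derivative wherever it is positive. It is therefore at
most $1$. Letting $t\to\ell$ and using
$0\le1+h\ell\le1+H\ell/(n-1)$ proves \eqref{eq-J}.
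\end{proof}

\section{Convergence Theorems}\label{sec-conv}

We first recall what is needed about the SWIF distance. We then prove a
volume bound independent of Theorems \ref{thm-lap} and \ref{thm-vol}, and
deduce Theorems \ref{thm-cpt} and \ref{thm-inner}. An example closes the
section.

\subsection{The Intrinsic Flat Distance}

The distance $d_{\mathcal F}$ between $n$-dimensional integral current spaces
$(Y,d,T)$ and $(Y',d',T')$ is the infimum of $\mathbf M(U)+\mathbf M(V)$.
The infimum is taken over isometric embeddings $\varphi,\varphi'$ into a
common complete metric space and integral currents $U,V$ in it with
$\varphi_\#T-\varphi'_\#T'=U+\partial V$; see \cite{SW}. Using $M$ as the
common space and $V=0$ gives
\begin{equation}\label{eq-flat}
d_{\mathcal F}(M^\delta,M)\le\vol(M\setminus M^\delta).
\end{equation}

\begin{thm}[{Wenger \cite[Theorem 1.2]{Wenger}, cf.\
\cite[Theorem 4.9]{SW}}]\label{thm-wenger}
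Let $M_j$ be compact oriented Riemannian $n$-manifolds with $\diam(M_j)$,
$\vol(M_j)$ and $\vol(\partial M_j)$ uniformly bounded. Then a subsequence
converges in the SWIF sense to an $n$-dimensional integral current space,
possibly the zero space.
\end{thm}

\subsection{Compactness Theorems}

\begin{lem}\label{lem-collar}
Let $M$ be compact with $\ric\ge0$ and $H_{\partial M}\le H$, where $H\ge0$.
Then for every $\delta>0$,
\[
\vol(M\setminus M^\delta)\le\delta(1+H\delta)e^{1+H\delta}\vol(\partial M).
\]
\end{lem}

\begin{proof}
Put $\lambda=1/\delta$. The linear Dirichlet problem $\Delta w=\lambda^2w$,
$w|_{\partial M}=1$, has a solution smooth up to the boundary
\cite[Chapter 5]{Taylor}, and $0<w\le1$ by the maximum principle. The
function $f=-\log w\ge0$ vanishes on $\partial M$ and satisfies
\[
\Delta f=|\nabla f|^2-\lambda^2 .
\]
Let $|\nabla f|$ attain its maximum $L>0$ at $x$. We claim that
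$L\le\lambda+H$.

If $x$ is an interior point, then $\nabla\Delta f=\nabla|\nabla f|^2=0$ and
$\Delta|\nabla f|^2\le0$ at $x$. So \eqref{eq-bochner} forces
$\nabla^2f(x)=0$. Hence $\Delta f(x)=0$ and $L=\lambda$.

If $x\in\partial M$, then $\nabla f=L\nu$ and
$0\ge\frac12\partial_\nu|\nabla f|^2=L\,\nabla^2f(\nu,\nu)$ at $x$. So
\eqref{eq-bdry} gives $L^2-\lambda^2\le HL$, and the claim follows.

Consequently $f\le Lr$, so $w\ge e^{-L\delta}$ on $M\setminus M^\delta$. By
the divergence theorem,
\[
\lambda^2e^{-L\delta}\vol(M\setminus M^\delta)\le\int_M\Delta w
=\int_{\partial M}\partial_\nu f\le L\vol(\partial M).
\]
Since $L\delta\le1+H\delta$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cpt}]
Case (b) reduces to case (a) by \eqref{eq-diam}. In case (a) each $M_j$ is
compact, $M_j^D$ is empty, and we may increase $H$ so that $H\ge0$. Lemma
\ref{lem-collar} with $\delta=D$ gives
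$\vol(M_j)\le AD(1+HD)e^{1+HD}$. Now apply Theorem \ref{thm-wenger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inner}]
Again the $M_j$ are compact and we may take $H\ge0$. By \eqref{eq-flat} and
Lemma \ref{lem-collar},
\[
d_{\mathcal F}(W_i,W)
=\lim_{k\to\infty}d_{\mathcal F}(M_{j_k}^{\delta_i},M_{j_k})
\le A\delta_i(1+H\delta_i)e^{1+H\delta_i},
\]
which tends to $0$.
\end{proof}

\subsection{An Example}

\begin{ex}
Let $M$ be a Euclidean ball of radius $R$, and let $\gamma$ run along a
radius. For $\ell<R$ and $k=-1/R$, the field $X$ of Lemma \ref{lem-barrier}
points at the center. Hence $u=r$ and \eqref{eq-lap} is an equality.

Now let $\ell=R$, so that $p$ is the center, a focal point of $\partial M$.
For $-1/R<k<0$ the flow lines aim at a point beyond $p$. The function $u$ is
smooth at $p$, and
\[
\Delta u(p)=\frac{n-1}{R}\cdot\frac{kR-1}{kR+1}\longrightarrow-\infty
\qquad\text{as }k\downarrow-1/R .
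\]
Thus the case of a vanishing denominator in Theorem \ref{thm-lap} does occur.
\end{ex}

\end{document}
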